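% Claude. Autonomous unpublished manuscript
%% TESTING ANALYTICITY ON CIRCLES: A SHORT PROOF
%% Plain TeX

\magnification=\magstep1
\baselineskip=15pt
\parskip=4pt

\def\a{\alpha}
\def\b{\beta}
\def\C{{\bf C}}

\topglue 1truein
\centerline{\bf TESTING ANALYTICITY ON CIRCLES: A SHORT PROOF}
\bigskip

Suppose a continuous function has a holomorphic extension into each
member of a one parameter family of circles. The function need not be
holomorphic, as $z^2/\bar z$ shows for circles around the origin.
One expects it to be holomorphic if the circles move far enough.

For real-analytic functions, results of this kind are due to Agranovsky
and Globevnik [AG], Ehrenpreis [E], and, for more general curves,
Agranovsky [A]. For continuous functions, Tumanov treated the translates
of a circle along a line [T1] and then general families with disjoint
end discs [T2]. Globevnik [G2,G3] adapted the method of [T2] to other
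families. We know of no other proof of the theorem of [T2].

In [T2] the complexified circles form a real hypersurface
$M\subset\C^2$, and one studies a Cauchy type integral over the slices
of $M$, following H.~Lewy [L]. Most of the work goes into the slices.
One finds the envelope of the circles, uses its curvature to see how
loops in the slices are born and split, sorts the loops into equivalence
classes, and selects one class. A boundary uniqueness theorem and a
propagation argument then finish the proof.

The proof below needs none of these steps. We integrate over the whole
slice and observe that, away from the end discs, {\it the complement of
$M$ is connected}. The integral is holomorphic there and is zero far
from the circles, so it is zero everywhere. Its holomorphy follows from
the trivial case $f=1$, without any CR theory.

The complexified circles, and the criterion for their disjointness, come
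from [AG,G1]. The integral and the concluding use of the jump formula
come from [T2], where the odd number of crossings of the curve of centers
is also essential. Test functions are applied to such integrals in [G3].
Counting crossings modulo 2 is the standard approach to separation by
hypersurfaces [GP, Ch.~2].
\bigskip
\centerline{*\quad*\quad*}
\medskip

For $\a\le t\le\b$ let $D_t$ be the open disc with center $c(t)$ and
radius $r(t)>0$, and let $C_t$ be its boundary. We make three assumptions.

\item{(a)} The closed discs $\bar D_\a$ and $\bar D_\b$ are disjoint.

\item{(b)} There is a partition $\a=t_0<\dots<t_n=\b$ such that $c$ and
$r$ are of class $C^1$ on each $[t_{k-1},t_k]$, and $c'\ne0$ on each
$(t_{k-1},t_k)$.

\item{(c)} If $s\ne t$, then $C_s\not\subset\bar D_t$.
\medskip

{\bf Theorem.}
Assume (a)--(c) and put $\Omega=\bigcup D_t$. If $f$ is continuous on
$\bar\Omega$ and each $f|_{C_t}$ has a continuous extension $f_t$ to
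$\bar D_t$ that is holomorphic in $D_t$, then $f$ is holomorphic in
$\Omega$.
\medskip

{\it Remarks.} This contains the theorem of [T2], which assumes in
addition piecewise $C^3$ smoothness and $|r'|<|c'|$. We only use
$|r'|\le|c'|$, which holds because (c) says that
$|r(t)-r(s)|<|c(t)-c(s)|$. Note also that $f_t(z)$ is jointly continuous
in $(t,z)$, by the maximum principle applied to the functions
$f_t(c(t)+r(t)\zeta)$, $|\zeta|\le1$.

We begin the proof with some notation. Put
$$
w_t(z)=\bar c(t)+{r(t)^2\over z-c(t)},\qquad
X_t=\{(z,w_t(z)): z\in\bar D_t,\ z\ne c(t)\},
$$
$$
M=\bigcup X_t,\qquad \Sigma=\{(z,w): w=\bar z\}.
$$
The set $M$ is closed in $\C^2$, and $w_t(z)=\bar z$ exactly when
$z\in C_t$. A dot will denote $\partial/\partial t$.
\medskip

{\bf Lemma 1.}
{\it Let $(z,w)\in X_t\setminus\Sigma$. Then $(z,w)$ lies on no other
$X_s$. If $t$ is not a partition point, then $\dot w_t(z)\ne0$.}

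{\it Proof.}
The points $z\in D_t$ and $\bar w$ are symmetric with respect to $C_t$.
Hence $D_t$ is an Apollonius disc
$\{\zeta:|\zeta-z|<\lambda|\zeta-\bar w|\}$ with $0<\lambda<1$.
Any two such discs are nested, so $t$ is unique by (c). Next,
$$
\dot w_t(z)=\bar c'+2r'\xi+c'\xi^2,\qquad
\xi={r\over z-c},\quad |\xi|>1,
$$
while the roots $(-r'\pm i\sqrt{|c'|^2-r'^2}\,)/c'$ of this quadratic
have modulus one. This proves the lemma.
\medskip

Thus $t$ is a function on $M\setminus\Sigma$. It is continuous because
its graph is closed and $[\a,\b]$ is compact. Define
$$
U=\C\setminus(\bar D_\a\cup\bar D_\b),\qquad
V=(U\times\C)\setminus(M\cup\Sigma),\qquad
I_z=\{t: z\in D_t\}.
$$
For $(z,w)\in V$ put
$$
\Phi_f(z,w)=\int_{I_z}f_t(z)\,\dot u_t(z,w)\,dt,
$$
where
$$
u_t(z,w)={1\over w-w_t(z)}
={z-c(t)\over (z-c(t))(w-\bar c(t))-r(t)^2}.
$$
The last denominator is not zero if $(z,w)\in V$ and $z\in\bar D_t$.
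So at such points $\dot u_t$ is holomorphic in $(z,w)$, and it is
bounded, uniformly in $t$, as long as $(z,w)$ stays in a compact subset
of $V$.
\medskip

{\bf Lemma 2.}
{\it The function $\Phi_f$ is holomorphic in $V$.}

{\it Proof.}
For $z\in U$ the set $I_z$ is open in $(\a,\b)$. At both ends of each of
its components we have $z\in C_t$, and so $u_t=1/(w-\bar z)$.
Therefore $\Phi_1=0$.

Consequently $\Phi_f=\int_{I_z}(f_t(z)-f(z))\dot u_t\,dt$. This
integrand, extended by zero for $z\notin D_t$, is continuous in $(z,w)$,
so $\Phi_f$ is continuous by dominated convergence. It is clearly
holomorphic in $w$.

Now fix $w$, and let $\varphi$ be a smooth function with compact support
in $\{z:(z,w)\in V\}$. Fubini's theorem and Green's formula in $D_t$ give
$$
2i\int\Phi_f\,{\partial\varphi\over\partial\bar z}\,dx\,dy
=\int_\a^\b dt\int_{C_t}\varphi f\,\dot u_t\,dz. \eqno(1)
$$
Denote the right side by $L(\varphi f)$. For $f=1$, formula (1) says
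that $L(\varphi)=0$ for every such $\varphi$. In particular
$L(\varphi P)=0$ for every polynomial $P(x,y)$. Approximating $f$ by
polynomials uniformly on $\bar\Omega$, we get $L(\varphi f)=0$. By (1)
and Weyl's lemma, $\Phi_f$ is holomorphic in $z$. This proves the lemma.
\medskip

The idea of the next lemma is that a connected hypersurface cannot
separate the space if some loop crosses it an odd number of times.
Here the loop will be a circle around $D_\a$ in a slice
$w={\rm const}$.
\medskip

{\bf Lemma 3.}
{\it The set $V$ is connected, and $U\cap D_t\ne\emptyset$ for
$\a<t<\b$.}

{\it Proof.}
Let $\a<t<\b$. If $D_t$ were covered by the disjoint discs $\bar D_\a$
and $\bar D_\b$, it would lie in one of them, contrary to (c). So
$U\cap D_t\ne\emptyset$. This set is also connected. Indeed, join two
of its points by a segment, and enlarge $\bar D_\a$ and $\bar D_\b$
slightly, keeping them disjoint and away from the two points. If the
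segment meets an enlarged disc $B$, go around $B$ along the connected
set $\partial B\cap D_t$.

It follows that for $1\le k\le n$ the open set
$$
\{(z,t): t_{k-1}<t<t_k,\ z\in U\cap D_t,\ z\ne c(t)\}
$$
is connected, since its slices $t={\rm const}$ are nonempty and
connected. By Lemma~1 and the continuity of $t$, the map
$(z,t)\mapsto(z,w_t(z))$ embeds it as a $C^1$ hypersurface $M_k$, which
is relatively open in $M$. The open set
$$
Y=(U\times\C)\setminus(\Sigma\cup X_{t_1}\cup\dots\cup X_{t_{n-1}})
$$
is connected, because only sets of real codimension two are removed.
It is the disjoint union of $V$ and the $M_k$.

Let $\chi$ be the indicator function of a component of $V$, with values
in the integers modulo~2. The jump of $\chi$ across $M_k$ is locally
constant, hence equal to a constant $j_k$. It suffices to show that all
$j_k$ are zero, for then $\chi$ extends to a locally constant function
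on $Y$.

Along a circle in $Y$ that is transverse to all $M_k$, the jumps add up
to zero. We use circles in the slices $z={\rm const}$ and
$w={\rm const}$. On $M_k$ we have $dw=w_t'(z)\,dz+\dot w_t(z)\,dt$ with
both coefficients nonzero. So these slices meet $M_k$ transversally in
curves parametrized by $t$, and transversality of a circle can be checked
within its slice. By Sard's lemma in one variable, if a piecewise $C^1$
arc has one end inside a circle and the other outside, then after an
arbitrarily small change of the radius it meets the circle an odd number
of times, always transversally and at smooth points.

First let $0<k<n$, and fix $z\in U\cap D_{t_k}$, $z\ne c(t_k)$. Near
$w_{t_k}(z)$ the corresponding slice of $M$ consists of two arcs
$t\mapsto w_t(z)$ issuing from this point, one in $M_k$ and one in
$M_{k+1}$. A suitable small circle about the point crosses each of them
an odd number of times. Hence $j_k=j_{k+1}$, and all the jumps have a
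common value $j$.

Next fix $w$ with $\bar w\notin\bar\Omega$. The corresponding slice of
$M$ is the arc
$$
p(t)=c(t)+{r(t)^2\over w-\bar c(t)}\in D_t,\qquad \a\le t\le\b,
$$
which is simple by Lemma~1. A circle concentric with $C_\a$ and slightly
larger lies in $U\setminus\{\bar w\}$, and by (a) it separates $p(\a)$
from $p(\b)$. For a suitable radius it crosses the arc an odd number of
times. Hence $j=0$, which proves the lemma.
\medskip

We can now prove the theorem. If $z\notin\bar\Omega$, then $I_z$ is
empty and $\Phi_f(z,w)=0$. By Lemmas 2 and 3, $\Phi_f=0$ throughout $V$.

Let $z\in\Omega$. By (a), $I_z\ne[\a,\b]$, so every component of $I_z$
has an end point $s$ with $z\in C_s$, where $f_s(z)=f(z)$. By continuity
in $t$, we obtain the following statement.

\item{$(*)$} If $t\mapsto f_t(z)$ is locally constant on
$I_z\setminus\{t_0,\dots,t_n\}$, then $f_t(z)=f(z)$ for all $t\in I_z$.

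Fix $z\in U\cap\Omega$ off the curve of centers, and consider the Cauchy
integral
$$
H(w)={1\over2\pi i}\int_{I_z}{f_t(z)\,\dot w_t(z)\over w_t(z)-w}\,dt,
\qquad (z,w)\in V.
$$
We have $2\pi iH'(w)=\Phi_f(z,w)=0$, so $H$ is locally constant. Let
$s\in I_z\setminus\{t_0,\dots,t_n\}$. By Lemma~1, near $w_s(z)$ the path
of integration is a single regular $C^1$ arc, traversed once. Recall the
Sokhotski--Plemelj formula [M, Ch.~2]: if $H$ is a Cauchy integral with
continuous density, $\zeta$ is an interior point of such an arc, and
$\nu$ is the left normal there, then
$H(\zeta+\epsilon\nu)-H(\zeta-\epsilon\nu)$ tends to the density at
$\zeta$ as $\epsilon\to0^+$. Since our $H$ is constant on each side of
the arc, $f_t(z)$ is constant for $t$ near $s$, and $(*)$ applies. The
curve of centers is nowhere dense, so by continuity
$$
f_t=f\quad\hbox{in } U\cap D_t,\qquad \a\le t\le\b.
$$

Finally, let $\a<t<\b$. By Lemma~3, the open set $U\cap D_t\cap D_s$ is
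nonempty for all $s$ near $t$. On this set $f_s=f=f_t$, and so $f_s=f_t$
in all of $D_s\cap D_t$. Thus $(*)$ applies to every $z\in\Omega$.
Hence $f=f_t$ in each $D_t$, and $f$ is holomorphic in $\Omega$.
This completes the proof.

\beginsection References

\frenchspacing

\item{[A]}
M. Agranovsky,
Propagation of boundary CR foliations and Morera type theorems for
manifolds with attached analytic discs,
{\sl Adv. Math.} {\bf 211} (2007), 284--326.

\item{[AG]}
M. Agranovsky and J. Globevnik,
Analyticity on circles for rational and real-analytic functions of two
real variables,
{\sl J. Anal. Math.} {\bf 91} (2003), 31--65.

\item{[E]}
L. Ehrenpreis,
Three problems at Mount Holyoke,
{\sl Contemp. Math.} {\bf 278} (2001), 123--130.

\item{[G1]}
J. Globevnik,
Holomorphic extensions from open families of circles,
{\sl Trans. Amer. Math. Soc.} {\bf 355} (2003), 1921--1931.

\item{[G2]}
J. Globevnik,
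Analyticity on translates of a Jordan curve,
{\sl Trans. Amer. Math. Soc.} {\bf 359} (2007), 5555--5565.

\item{[G3]}
J. Globevnik,
Analyticity of functions analytic on circles,
{\sl J. Math. Anal. Appl.} {\bf 360} (2009); arXiv:0906.1295.

\item{[GP]}
V. Guillemin and A. Pollack,
{\sl Differential Topology}, Prentice-Hall (1974).

\item{[L]}
H. Lewy,
On the local character of the solutions of an atypical linear
differential equation in three variables and a related theorem for
regular functions of two complex variables,
{\sl Ann. of Math.} {\bf 64} (1956), 514--522.

\item{[M]}
N. I. Muskhelishvili,
{\sl Singular Integral Equations}, Noordhoff (1953).

\item{[T1]}
A. Tumanov,
A Morera type theorem in the strip,
{\sl Math. Res. Lett.} {\bf 11} (2004), 23--29.

\item{[T2]}
A. Tumanov,
Testing analyticity on circles,
{\sl Amer. J. Math.} {\bf 129} (2007), 785--790; arXiv:math/0502139.

\bye
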